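\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fD}{\mathfrak D}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf The Anticanonical Map and Hyperbolic Surfaces
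\medskip\\
with 3-Dimensional Automorphism Group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small\sl
We give a short proof of Isaev's classification of Kobayashi-hyperbolic complex
surfaces whose automorphism group has dimension 3. Apart from products, every
such surface is spread equivariantly over a projective plane, and the list is
read off from this map. The proof also shows that the original list must be
enlarged by certain tubes over spiral strips.
\end{quotation}

\setcounter{section}{-1}
\section{Introduction}

The automorphisms of a connected Kobayashi-hyperbolic manifold $M$ of dimension
$n$ form a real Lie group $\Aut(M)$ that acts properly \cite{K}. Write $d(M)$
for its dimension. The manifolds with $d(M)\ge n^2-1$ were studied in a series
of papers by Isaev and his collaborators, surveyed in \cite{I2}. The hardest
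case is $n=2$, $d(M)=3$, and such manifolds are called {\it (2,3)-manifolds}.
Their classification consists of Remark 1.2 and Theorems 3.1, 4.3 and 5.1 of
\cite{I1} (we use the numbering of the arXiv version).

The proof in \cite{I1}, which is the only one known to us, works orbit by orbit.
It starts from E.~Cartan's list of homogeneous strongly pseudoconvex
$CR$-manifolds \cite{C1}, with explicit models of their coverings and
automorphism groups. It then classifies Levi-flat orbits, glues the hypersurface
orbits together, and attaches the orbits of codimension 2.

Here we use one globally defined map instead. Let $\fg$ be the Lie algebra of
$\Aut(M)$. Three vector fields on a surface satisfy a linear relation at each
point, and unless $M$ is a product this relation defines an equivariant map
$$
\tau:M\to\PP(\fg_\CC)\simeq\PP^2 .
$$
If $\tau$ were everywhere degenerate, one could write down a fourth complete
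vector field on $M$. So $M$ is spread over $\PP^2$, and the gluing is replaced
by an elementary lemma on coverings. No $CR$-geometry is needed.

The statement in \cite{I1} is not quite correct, and we prove it in corrected
form (Theorem \ref{main}). The tubes over the strips
$se^{b\phi}<r<e^{b\phi}$ are listed there, and again in \cite{HI2}, only for
$e^{-2\pi b}<s<1$. In fact all values $0\le s<1$ give (2,3)-manifolds, provided
the strip is taken in the universal covering of the punctured plane. No other
manifolds are missing. Two smaller corrections are given in Remark
\ref{compare}.

Section \ref{orbits} collects general facts about orbits and treats products.
Section \ref{examples} describes the examples and states the theorem. The map
$\tau$ is studied in Section \ref{tits}, and Sections \ref{solvable} and
\ref{simple} derive the list for solvable and simple groups. This completes the
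classification proper. In Section \ref{check} we prove that the listed manifolds
are pairwise non-equivalent (2,3)-manifolds. No result of \cite{I1} is used.

Several ingredients are not ours. The map $\tau$ is the $\fg$-anticanonical map
of Huckleberry and Oeljeklaus \cite{HO}, a form of Tits' normalizer fibration.
Huckleberry and Isaev \cite{HI1} applied it to actions of simple groups that are
large compared with the manifold. On a single hypersurface orbit it is Cartan's
realization by the adjoint action, as explained by Bor and Jacobowitz \cite{BJ},
who also describe $\PP(\mathfrak{sl}_2(\CC))$ by pairs of points. The model
$\Delta\times\PP^1$, where $\Delta$ is the unit disk, is credited in \cite{I1}
to Nemirovski. Equivariant Riemann domains over complexified symmetric spaces of
rank one were studied by Geatti and Iannuzzi \cite{GI}.

\section{Initial Facts about Orbits}\label{orbits}

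Let $M$ be a connected hyperbolic surface and $G:=\Aut(M)^0$. We regard $\fg$ as
the algebra of all complete holomorphic vector fields on $M$, and evaluate
elements of $\fg_\CC:=\fg\otimes\CC$ complex-linearly. We use the following
standard facts (see \cite{K} and \cite[Sections 2, 3]{I2}). Since the action is
proper, the orbits are closed submanifolds, $M/G$ is Hausdorff, and $M$ has an
invariant Riemannian metric. Each isotropy group $G_p$ is compact, and it acts
as a subgroup of $U_2$ in suitable holomorphic coordinates centered at $p$.
Submanifolds and coverings of hyperbolic manifolds are hyperbolic, and
holomorphic maps $\CC\to M$ are constant.

\begin{lemma}\label{basic}\sl Let $p\in M$.

\noindent(i) If $\xi_1,\xi_2\in\fg$ commute and $\xi_1+i\xi_2$ vanishes at $p$,
then $\xi_1(p)=\xi_2(p)=0$. In particular, no non-zero element of $\fg_\CC$
vanishes identically.

\noindent(ii) If $\xi\in\fg$ vanishes at $p$, then $\ad\xi$ is semisimple with
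purely imaginary eigenvalues.

\noindent(iii) If $d(M)=3$, then either $\dim G_p\le1$, or $G=SU_2$ fixes $p$
and acts near $p$ in the standard way.
\end{lemma}

\pf (i) The two flows preserve both fields, so $\xi_2=i\xi_1$ on the image of
the map $x+iy\mapsto\exp(x\xi_1+y\xi_2)p$. This map is therefore holomorphic,
hence constant. If $\xi_1+i\xi_2\equiv0$, the two fields commute automatically.

(ii) This follows from the compactness of $G_p$.

(iii) The only connected compact 3-dimensional subgroup of $U_2$ is $SU_2$. A
2-dimensional one is a maximal torus. It preserves no real line, whereas it
would have to preserve the tangent line to the orbit.\qed

Call the maximum over $p$ of the complex dimension of
$\{\xi(p):\xi\in\fg_\CC\}$ the {\it rank} of $M$.

\begin{proposition}\label{product}\sl The (2,3)-manifolds of rank 1 are exactly
the products $\Delta\times S$, where $S$ is a hyperbolic Riemann surface with
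$d(S)=0$. The product determines $S$.
\end{proposition}

\pf Let $M$ have rank 1. By Lemma \ref{basic}(iii) every orbit is a complex
curve and every $G_p^0$ is a circle. Write its generator as
$\xi=i(kz\partial_z+lw\partial_w)$, with $\partial_z$ tangent to the orbit at
$p$, and choose $\eta\in\fg$ with $\eta(p)=\partial_z$. The linear term of
$\eta\wedge\xi\equiv0$ gives $l=0$, so $k\ne0$. Thus $G$ acts on each orbit with
discrete kernel. Being a hyperbolic Riemann surface with a 3-dimensional
automorphism group, the orbit is a disk, and $G$ induces all its automorphisms.
As the disk is simply connected, $G_p$ is connected.

Fix one isotropy group $K$, and let $S$ be its fixed point set. On each orbit
$K$ acts as the rotation group about one point $q$, and then $G_q=K$. By the
form of $\xi$, the set $S$ is a complex curve transversal to the orbits. Hence
$(gK,q)\mapsto gq$ is a diffeomorphism $G/K\times S\to M$, holomorphic in $q$,
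and $S$ is connected. There are only two invariant complex structures on $G/K$,
so all orbits induce the same one. Thus $M\simeq\Delta\times S$.

Lifting to the bidisk shows that
$\Aut(\Delta\times S)^0=\Aut(\Delta)\times\Aut(S)^0$ for any hyperbolic $S$. So
$d(\Delta\times S)=3$ if and only if $d(S)=0$, and in that case $S$ is the orbit
space.\qed

The next two lemmas take the place of orbit gluing. In them $G$ is any connected
Lie group. The first is the usual normal form for actions of cohomogeneity one.

\begin{lemma}\label{cover}\sl Let $G$ act isometrically on a connected
Riemannian manifold $N$ with all orbits of codimension 1, and let
$\rho:N\to\RR$ be an invariant submersion with image $I$.

\noindent(i) There are a curve $c:I\to N$ with $\rho(c(r))=r$ and a closed
subgroup $\Gamma\subset G$ such that $(g\Gamma,r)\mapsto gc(r)$ is a
diffeomorphism $G/\Gamma\times I\to N$.

\noindent(ii) If $N'$ is connected and $f:N'\to N$ is an equivariant local
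diffeomorphism, then $f$ is a covering of a set $\{s<\rho<t\}$, and
$\rho\circ f$ separates the orbits in $N'$.
\end{lemma}

\pf The field $\nabla\rho/|\nabla\rho|^2$ is invariant and transversal to the
orbits. Parametrize its maximal trajectories $c$ by $\rho$. They are permuted by
$G$, so the open sets $G\cdot c$ are pairwise equal or disjoint, and each of
them is all of $N$. An element fixing one point of $c$ fixes $c$ pointwise. This
proves (i).

For (ii), pull back the metric and $\rho$ to $N'$. Then $f$ maps trajectories
into trajectories, so by (i) it is the natural map
$G/\Gamma'\times I'\to G/\Gamma\times I$, where $I'\subset I$ and $\Gamma'$ is
open in $\Gamma$.\qed

\begin{lemma}\label{proper}\sl Let $G$ act properly on connected manifolds $M$
and $N$. Let $f:M\to N$ be continuous and equivariant, and let
$\rho:N\to[-\infty,\infty]$ be continuous and invariant. Suppose that
$\sigma:=\rho\circ f$ attains a minimum or maximum $r_0$, that the set
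$\{\sigma\ne r_0\}$ is dense, and that on this set $\sigma$ is a real-valued
submersion separating the orbits. Then $\{\sigma=r_0\}$ is a single orbit, and
$f:M\to f(M)$ is proper.
\end{lemma}

\pf The function $\sigma$ maps a connected neighborhood of a point of level
$r_0$ onto a non-degenerate interval with end-point $r_0$. So
$\sigma:M\to\sigma(M)$ is open, and two orbits of level $r_0$ cannot have
disjoint invariant neighborhoods. As $M/G$ is Hausdorff, there is only one such
orbit.

Given a compact set $K\subset f(M)$, openness yields a compact set
$K'\subset M$ with $\sigma(K')\supset\rho(K)$. Then $f^{-1}(K)$ lies in the
compact set $\{g: gf(K')\cap K\ne\emptyset\}\cdot K'$.\qed

\section{Examples of (2,3)-Manifolds}\label{examples}

We keep the names used in \cite{I1} as far as possible. A superscript $(n)$
denotes the connected $n$-sheeted covering. It is unique, because all
fundamental groups involved are cyclic. Complete vector fields lift to
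coverings.

A {\it base} is a connected real surface $B$ with a local diffeomorphism
$\pi:B\to\RR^2$. The {\it tube} $T_B$ is $B\times\RR^2$ with the complex
structure that makes $\Phi(q,v):=\pi(q)+iv$ holomorphic. Suppose that the linear
flow of a real $2\times2$ matrix $A$ lifts to $B$. Then this flow and the
imaginary translations generate a 3-dimensional algebra $\fg_A$ of complete
holomorphic fields on $T_B$. We write $(x,y)$ for the coordinates in $\RR^2$,
and $P$ for the universal covering of $\RR^2\setminus\{0\}$, with polar
coordinates $r>0$, $\phi\in\RR$.

\step{(1)} Let $A=\diag(1,b)$ with $b\ne0,1$. For $-\infty\le s<t\le\infty$ let
$R_{b,s,t}$ be the tube over
$$
\{x>0,\ sx^b<y<tx^b\}.
$$
For $b>0$ and finite $s<0<t$ let $\hat R_{b,s,t}$ be the tube over
$\{y>\varphi(x)\}$, where $\varphi(x)=sx^b$ for $x\ge0$ and $\varphi(x)=t|x|^b$
for $x\le0$. The tube $R_{b,0,\infty}$ is a bidisk. The tube $R_{1/2,-1,1}$ over
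$\{x>y^2\}$ is a ball, since $(z,w)\mapsto(z-w^2/2,w)$ maps it onto
$\{\re z>|w|^2/2\}$.

\step{(2)} Let $A=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.
For $0\le s<t\le\infty$ let $U_{s,t}$ be the tube over
$$
\{y>0,\ y\ln(sy)<x<y\ln(ty)\}.
$$
For finite $t<0<s$ let $\hat U_{s,t}$ be the tube over $\{x>\psi(y)\}$, where
$\psi(y)=y\ln(sy)$ for $y>0$, $\psi(y)=y\ln(ty)$ for $y<0$, and $\psi(0)=0$.

\step{(3)} Let $A=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.
For $0\le s<t<\infty$ let $\fS_{s,t}$ be the tube over $\{s<x^2+y^2<t\}$. Let
$\fS_1$ be the tube over the unit disk.

\step{(4)} Let $A=\left(\begin{smallmatrix}b&-1\\1&b\end{smallmatrix}\right)$
with $b>0$. For $0\le s<t<\infty$ let $V_{b,s,t}$ be the tube over
$$
\{(r,\phi)\in P:\ se^{b\phi}<r<te^{b\phi}\}.
$$
Here $\Phi$ is injective only when $s\ge e^{-2\pi b}t$.

\medskip
In the remaining examples $\fg$ is $\mathfrak{so}_3$ or $\mathfrak{su}_{1,1}$,
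acting on $\PP(\fg_\CC)$ by the adjoint action. Let $\langle\ ,\ \rangle$ be the
Killing form, with its sign reversed for $\mathfrak{so}_3$. The nilpotent lines
form the conic $Q=\{\langle\xi,\xi\rangle=0\}$, and the complex adjoint group is
transitive on the complement of $Q$. In a suitable real basis the basic
invariant is
$$
\alpha([\xi]):=\frac{\langle\xi,\bar\xi\rangle}{|\langle\xi,\xi\rangle|}
=\frac{|z_1|^2+|z_2|^2\pm|z_3|^2}{|z_1^2+z_2^2\pm z_3^2|}.
$$

\step{(5)} Let $\fg=\mathfrak{so}_3$. Each orbit outside $Q$ contains exactly
one point $(1:ir:0)$ with $0\le r<1$, and there $\alpha=(1+r^2)/(1-r^2)$. For
$r=0$ the orbit is $\RR\PP^2$. For $r>0$ it is $SO_3/\ZZ_2$, whose fundamental
group is $\ZZ_4$. Put
$$
E_{s,t}:=\{s<\alpha<t\}\quad(1\le s<t),\qquad E_t:=\{\alpha<t\}\quad(t>1).
$$
The domain $E_t$ retracts onto $\RR\PP^2$, so $\pi_1(E_t)=\ZZ_2$.

\step{(6)} Let $\fg=\mathfrak{su}_{1,1}$ be the Lie algebra of $\Aut(\Delta)$.
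Then $\fg_\CC$ consists of the holomorphic vector fields on $\PP^1$, and a point
of $\PP(\fg_\CC)$ is determined by the unordered pair of zeros $\{a_1,a_2\}$.
For $\xi=(\zeta-a_1)(\zeta-a_2)\partial_\zeta$ we have, up to a common positive
factor, $\langle\xi,\xi\rangle=(a_1-a_2)^2$ and
$\langle\xi,\bar\xi\rangle=2+2|a_1a_2|^2-|a_1+a_2|^2$. Hence
\begin{equation}\label{alpha}
\alpha=1+2\,\frac{(1-|a_1|^2)(1-|a_2|^2)}{|a_1-a_2|^2}=\frac2{|m|^2}-1,
\qquad m:=\frac{a_2-a_1}{1-\bar a_1a_2}.
\end{equation}

We need two spaces on which $\Aut(\Delta)$ acts properly. The first is
$\mathcal X:=\Delta\times\PP^1$, with the map $(a_1,a_2)\mapsto\{a_1,a_2\}$ to
$\PP(\fg_\CC)$. This map is locally biholomorphic off the diagonal and injective
on $\{\alpha<1\}$. The second is the set $D_1\subset\PP(\fg_\CC)$ of unordered
pairs in $\Delta$, that is, the symmetrized bidisk (cf.\ \cite{BBM}).

Note that $(a_1,m)$ is a diffeomorphism of $\mathcal X$ onto
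$\Delta\times\PP^1$. In both spaces the level sets of $\alpha$ are the orbits.
Where $-1<\alpha<\infty$, the function $\alpha$ is a submersion and the orbits
are hypersurfaces homotopy equivalent to a circle. The set $\{\alpha=-1\}$ in
$\mathcal X$ is a totally real disk, and $\mathcal C:=\{\alpha=\infty\}$ is a
complex disk. Put
$$
\begin{array}{llll}
\text{in }D_1: & D_{s,t}:=\{s<\alpha<t\}, & D_s:=\{\alpha>s\} & (s\ge1);\\[2pt]
\text{in }\mathcal X: & \Omega_{s,t}:=\{s<\alpha<t\}, & \fD_s:=\{\alpha>s\}
 & (-1\le s<1),
\end{array}
$$
and $\Omega_t:=\{\alpha<t\}\subset\mathcal X$.

If $N$ is $D_s$ or $\fD_s$, then $\pi_1(N\setminus\mathcal C)=\ZZ$ is generated
by a small loop around $\mathcal C$. So for finite $n$ the $n$-sheeted covering
of $N\setminus\mathcal C$ extends to a complex manifold, mapped to $N$ along
$\mathcal C$ in the local form $(z,w)\mapsto(z,w^n)$. For these two families
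$N^{(n)}$ denotes this {\it branched} covering. The fields of $\fg$ are tangent
to $\mathcal C$ and lift to it.

The manifolds $\Omega_1=\Delta\times(\PP^1\setminus\overline\Delta)$ and
$D_1^{(2)}=\Delta^2$ are bidisks, and $\Omega_0$ is the ball
$\{|z_1|^2+|z_2|^2<|z_3|^2\}$.

\medskip
Call a pair $(s,t)$ {\it normalized} if $(s,t)=(0,1)$ or $s=1<t\le\infty$.

\begin{theorem}\label{main}\sl Every (2,3)-manifold is biholomorphic to one of
the manifolds below. All of them are (2,3)-manifolds, and they are pairwise
non-equivalent.
\begin{enumerate}\itemsep0pt
\item[(i)] $\Delta\times S$, where $S$ is a hyperbolic Riemann surface with
$d(S)=0$, taken up to equivalence;
\item[(ii)] $R_{b,s,t}$ with $|b|\ge1$, $b\ne1$ and $(s,t)$ normalized;
\item[(iii)] $R_{b,-1,t}$ with $b\ne0,1$, $1\le t\le\infty$ and
$(b,t)\ne(1/2,1)$;
\item[(iv)] $\hat R_{b,-1,t}$ with $b>1$ and $0<t<\infty$;
\item[(v)] $U_{s,t}$ with $(s,t)$ normalized;
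\item[(vi)] $\hat U_{1,t}$ with $-\infty<t<0$;
\item[(vii)] $\fS^{(n)}_{s,t}$ with $1\le n\le\infty$, $(s,t)$ normalized and
$t<\infty$; and $\fS_1$;
\item[(viii)] $V_{b,s,1}$ with $b>0$ and $0\le s<1$;
\item[(ix)] $E^{(n)}_{s,t}$ with $n=1,2,4$ and $1\le s<t<\infty$;\\
$E_t^{(n)}$ with $n=1,2$ and $1<t<\infty$;
\item[(x)] $D^{(n)}_{s,t}$ with $1\le n\le\infty$ and $1\le s<t\le\infty$;\\
$D_s^{(n)}$ with $1\le n<\infty$, $1\le s<\infty$ and $(n,s)\ne(2,1)$;
\item[(xi)] $\Omega^{(n)}_{s,t}$ with $1\le n\le\infty$, $-1\le s<1$,
$s<t\le\infty$ and $(s,t)\ne(-1,\infty)$;\\
$\Omega_t$ with $-1<t<\infty$ and $t\ne0,1$;\\
$\fD_s^{(n)}$ with $1\le n<\infty$ and $-1<s<1$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{compare}\rm In \cite{I1} the domains $\Omega_{s,t}$,
$\Omega_t$ with $t\le1$ are written in the chart $z_3=1$, and $D_{s,t}$, $D_s$
in the chart $z_1=1$. For $t>1$, our $\Omega^{(n)}_{s,t}$ and $\Omega_t$ are
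called $\fD^{(n)}_{s,t}$ and $\hat\fD^{(1)}_t$ there. With this dictionary the
two lists agree, except in three places.

(a) The members of (viii) with $s\le e^{-2\pi b}$ are missing from
\cite[Theorem 3.1]{I1}. The gluing there takes place in
$\CC^2\setminus i\RR^2$, where a wide spiral strip overlaps itself.

(b) The list in \cite[Theorem 4.3]{I1} contains repetitions. Changing the sign
of $y$ gives $R_{b,-1,t}\simeq R_{b,-1,1/t}$ and
$R_{b,-\infty,1}\simeq R_{b,-1,\infty}$. Interchanging $x$ and $y$ gives
$\hat R_{b,-1,t}\simeq\hat R_{1/b,-1,t^{1/b}}$.

(c) The ball $\Omega_0$ should be removed from \cite[Theorem 5.1]{I1}.
\end{remark}

\section{The Anticanonical Map}\label{tits}

In Sections \ref{tits}--\ref{simple}, $M$ is a (2,3)-manifold of rank 2. Outside
a proper analytic subset, the elements of $\fg_\CC$ vanishing at $p$ form a line
$\tau(p)$. For a basis $\xi_1,\xi_2,\xi_3$ of $\fg$ we have, in homogeneous
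coordinates,
$$
\tau=(\xi_2\wedge\xi_3:\xi_3\wedge\xi_1:\xi_1\wedge\xi_2).
$$
So $\tau:M\to\PP(\fg_\CC)$ is meromorphic and equivariant. Its indeterminacy set
$\Sigma$ is discrete and invariant, hence consists of fixed points of $G$. By
continuity, the elements of $\tau(p)$ vanish at $p$ for all $p\notin\Sigma$.

A 3-dimensional Lie algebra is either solvable or simple.

\begin{theorem}\label{structure}\sl (i) If $\fg$ is solvable, then $M$ is a tube
$T_B$, and $\fg=\fg_A$ for an invertible matrix $A$.

\noindent(ii) If $\fg$ is simple, then $G$ has no fixed points, $\tau$ is
holomorphic on $M$, and $\tau^{-1}(Q)$ is a proper analytic subset outside which
$\tau$ is locally biholomorphic.
\end{theorem}

\pf (i) Write $\fg=\fa\oplus\RR Y$ with $\fa$ an abelian ideal. Such an ideal
exists: the derived algebra is abelian, and if its dimension is less than 2 it
can be enlarged inside its centralizer. Define $A:\fa\to\fa$ by $AX=[X,Y]$, and
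choose a basis $X_1,X_2$ of $\fa$.

Suppose that $X_1,X_2$ are $\CC$-dependent at $p$. By Lemma \ref{basic}(i), some
non-zero $Z\in\fa$ vanishes at $p$. Since $(\ad Z)^2=0$, Lemma \ref{basic}(ii)
shows that $Z$ is central. So $Z$ vanishes on the orbit of $p$, which has
dimension 2 by Lemma \ref{basic}(iii). In linearizing coordinates, therefore,
$Z=ilw\partial_w$ with $l\ne0$, and the orbit is the complex curve $\{w=0\}$. As
$M$ has rank 2, this cannot happen at every point.

Thus $Y=u_1X_1+u_2X_2$ with meromorphic coefficients, which we regard as one
$\fa_\CC$-valued map $u$. Taking brackets with $X\in\fa$ gives
\begin{equation}\label{u}
Xu=AX,\qquad\text{and hence}\qquad Yu=Au .
\end{equation}
If $A=0$, then $u$ is constant and the element $Y-u$ of $\fg_\CC$ vanishes
identically, which is impossible. So $\dim\ker A\le1$, and $u$ can have poles
only at the zeros of a generator $Z$ of $\ker A$. Near such a zero, the equation
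$Zu=0$ says that $u$ does not depend on $w$. Therefore $u$ is holomorphic on
$M$.

Suppose that $A$ has rank 1. Rescaling $Y$, we can choose the basis $X_1=X$,
$X_2=Z$ so that $Z$ is central and $[X,Y]$ equals $X$ or $Z$. In each case we
construct an extra vector field $\Theta$.

\smallskip
{\it The case $[X,Y]=X$.} By (\ref{u}), $u_2$ is constant, $Xu_1=1$ and
$Zu_1=0$. Subtracting a multiple of $Z$ from $Y$, we arrange that $u_2=i\kappa$
with $\kappa\in\RR$. If $u_1(p)$ were real, Lemma \ref{basic}(i) would show that
$Y-u_1(p)X$ vanishes at $p$, contrary to Lemma \ref{basic}(ii). So $u_1$ takes
values in the upper or lower half-plane. Put
$$
\Theta:=u_1^2X+2i\kappa u_1Z=2(\re u_1)Y-|u_1|^2X-2\kappa(\im u_1)Z .
$$
Then $\Theta u_1=u_1^2$, while elements of $\fg$ send $u_1$ to affine functions
of $u_1$.

\smallskip
{\it The case $[X,Y]=Z$.} Now $u_1$ is constant, $Xu_2=1$ and $Zu_2=0$. If $u_1$
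were real, then for any $p$ the element $Y-u_1X-(\re u_2(p))Z$ would vanish at
$p$ by Lemma \ref{basic}(i), again contrary to Lemma \ref{basic}(ii). Replacing
$Y$ by $(Y-(\re u_1)X)/\im u_1$ and $Z$ by $Z/\im u_1$, we get $u_1=i$. Put
$$
\Theta:=iu_2X+\tfrac12u_2^2Z=(\re u_2)Y-(\im u_2)X-\tfrac12|u_2|^2Z .
$$
Then $\Theta u_2=iu_2$, while elements of $\fg$ send $u_2$ to constants.

\smallskip
In both cases $\Theta$ is holomorphic and does not lie in $\fg$. It is a real
combination of $X,Y,Z$ whose coefficients depend only on one function $u_j$.
Along $\Theta$ this function solves $\dot u_1=u_1^2$ in a half-plane or
$\dot u_2=iu_2$ in $\CC$, and these solutions exist for all time. So each
trajectory of $\Theta$ is also a trajectory of a time-dependent element of $\fg$
that is defined for all time. Such an element integrates to a path in $G$. Hence
$\Theta$ is complete, contradicting $\Theta\notin\fg$.

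Thus $A$ is invertible. Put $\Phi:=iA^{-1}u$, a map to $\fa_\CC\simeq\CC^2$. By
(\ref{u}), $X\Phi=iX$ for $X\in\fa$, and $Y\Phi=A\Phi$. So $\Phi$ is locally
biholomorphic, and it carries $\fa$ to the imaginary translations and $Y$ to the
linear field of $A$. Let $B:=\{\im\Phi=0\}$ and $\pi:=\Phi|_B$. Then
$(q,X)\mapsto\exp(X)q$ identifies $T_B$ with $M$. Note that $\tau=[Y+iA\Phi]$,
so $\Phi$ is just $\tau$ written in an affine chart.

\medskip
(ii) Suppose that $\tau(M\setminus\Sigma)\subset Q$. By Lemma \ref{basic}(ii),
no value of $\tau$ is a real point of $Q$. For a non-real $e\in Q$, consider the
elements $\kappa\in\fg_\CC$ with $[\kappa,\xi]=i\xi$ for $\xi\in e$. They form
an affine line parallel to $e$, which depends holomorphically on $e$. Exactly
one of them, $\kappa_e$, lies in $\fg$: it is the infinitesimal rotation about
the point $e$ of $Q\simeq\PP^1$. Put
$$
\Theta(p):=\kappa_{\tau(p)}(p).
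$$
Since the line $\tau(p)$ vanishes at $p$, we may replace $\kappa_e$ here by a
local holomorphic choice from the affine line. So $\Theta$ is holomorphic on
$M\setminus\Sigma$. It is $G$-invariant, and it is non-zero at generic points,
where only the elements of $\tau(p)$ vanish. By Hartogs' theorem it extends
across $\Sigma$, where it vanishes by $SU_2$-invariance.

On the fiber $\tau^{-1}(e)$ the field $\Theta$ equals $\kappa_e$, whose flow
preserves that fiber. So $\Theta$ is complete. It is then a non-zero central
element of the simple algebra $\fg$, a contradiction.

Near a fixed point of $G=SU_2$, the line $\tau(p)$ would be the annihilator of a
vector of $\CC^2$ in $\mathfrak{sl}_2(\CC)$. This line is nilpotent, so $\tau$
would map into $Q$. Hence there are no fixed points, and $\Sigma=\emptyset$.
Finally, the fields of $\fg$ span the tangent spaces of
$\PP(\fg_\CC)\setminus Q$ over $\CC$. By equivariance, $d\tau$ is surjective
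outside $\tau^{-1}(Q)$.\qed

\section{Solvable Groups}\label{solvable}

Call two bases, with matrices $A$ and $A'$, {\it linearly equivalent} if some
diffeomorphism between them covers a linear map $L$ with $LAL^{-1}\in\RR A'$.
The tubes are then biholomorphic.

\begin{theorem}\label{tubes}\sl If $\fg$ is solvable, then $M$ is biholomorphic
to one of the tubes (ii)--(viii) of Theorem \ref{main}. The bases of these tubes
are pairwise linearly non-equivalent.
\end{theorem}

\pf We have $M=T_B$, and the orbit space $B/\RR=M/G$ of the flow of $A$ is
Hausdorff. No straight line of $\RR^2$ lifts to $B$, for its complexification
would lift to an entire curve in $M$. In particular, $B$ contains no half-plane.
Up to conjugation and scaling, $A$ is one of the matrices in {\bf(1)}--{\bf(4)}
or the identity. Except in case {\bf(3)}, Lemma \ref{basic}(ii) shows that $Y$
has no zeros, so $0\notin\pi(B)$.

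\step{Rotations.} By Lemma \ref{cover}(ii), the connected surface
$B\setminus\pi^{-1}(0)$ covers an annulus $\{s<x^2+y^2<t\}$. Since no line
lifts, $t<\infty$. If $0\notin\pi(B)$, we obtain $\fS^{(n)}_{s,t}$. Otherwise
the flow lies in an isotropy group, so it is a circle action. By Lemma
\ref{proper}, $\pi$ is then a proper local diffeomorphism onto a disk, hence a
diffeomorphism, and $M\simeq\fS_1$.

\step{Eigenvalues with positive real parts.} For a suitable inner product, each
non-zero trajectory crosses the unit circle once, transversally. So
$P\simeq\RR\times\RR$, where the flow translates the first factor and the deck
group translates the second. Lift $\pi$ to a map $\tilde B\to P$ of the
universal covering of $B$. By Lemma \ref{cover}(ii), this map is a
diffeomorphism onto $\RR\times I$ for an interval $I$. Since no line lifts,
$I\ne\RR$, so no non-trivial deck transformation of $P$ preserves
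$\RR\times I$. Hence $B=\tilde B$ is an interval of trajectories in $P$. There
are four possibilities for $A$.

If $A$ is the identity, then $B$ is an angle smaller than a half-plane. So $M$
is a bidisk, which is impossible.

In case {\bf(4)} the trajectories are the level sets of $re^{-b\phi}$. This
function is bounded on $B$, since otherwise $B$ contains the line $r\cos\phi=C$,
$|\phi|<\pi/2$, for large $C$. We obtain $V_{b,s,t}$.

In case {\bf(2)} the lifts of the half-axes $y=0$ cut $P$ into half-planes, in
which $x/y-\ln|y|$ parametrizes the trajectories. So $B$ contains at most one
half-axis. After applying $-\mathrm{id}$ if necessary, we obtain $U_{s,t}$ with
$(s,t)\ne(0,\infty)$ if there is none, and $\hat U_{s,t}$ if there is one.

In case {\bf(1)} with $b>0$, the lifts of the four half-axes cut $P$ into
quadrants, in which $|y||x|^{-b}$ parametrizes the trajectories. So $B$ contains
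at most two half-axes. Change signs and interchange the coordinates if
necessary. We obtain $R_{b,s,t}$ with $s\ge0$ if there is no half-axis,
$R_{b,s,t}$ with $s<0<t$ if there is one, and $\hat R_{b,s,t}$ if there are two.

\step{Eigenvalues of opposite signs.} This is case {\bf(1)} with $b<0$. Using
the same changes of coordinates, we may assume that either $\pi(B)$ lies in the
first quadrant, or $B$ has a point $q_0$ over the positive $x$-axis. Let $B_1$
be the component of $\pi^{-1}\{x>0\}$ containing $q_0$, and put $B_1:=B$ in the
first case. By Lemma \ref{cover}(ii) with $\rho=yx^{-b}$, the map $\pi$
identifies $B_1$ with $\{x>0,\ s<\rho<t\}$.

Suppose that points $q_j\in B_1$ converge to $q\in B\setminus B_1$. Then $q$
lies over the $y$-axis, so $\rho(q_j)\to0$. The trajectories of the $q_j$
converge in $B/\RR$ both to that of $q$ and to that of $q_0$, which is
impossible. Hence $B=B_1$ and $M=R_{b,s,t}$.

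\step{Normalization.} In case {\bf(1)} we discard the half-plane
$(s,t)=(-\infty,\infty)$ and the bases of the bidisk and the ball. It remains to
see how the admissible maps $L$ act on the parameters. In cases {\bf(2)} and
{\bf(4)}, $L$ commutes with $A$, and $b$ is unchanged. In case {\bf(3)}, $L$ is
a similarity, and $n$ is unchanged. In each of these cases the effect is to
multiply $s$ and $t$ by an arbitrary common positive factor.

In case {\bf(1)}, $L$ is diagonal or antidiagonal, and it preserves the number
of half-axes in $B$. Positive diagonal maps again multiply $s$ and $t$ by an
arbitrary common positive factor. If there are zero or two half-axes, $L$
preserves the first quadrant, so the only further map is the interchange of
coordinates. It replaces $b$ by $1/b$, and for $b=-1$ it preserves $B$. If there
is one half-axis, the only further map is $y\mapsto-y$, which replaces $(s,t)$
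by $(-t,-s)$. Items (ii)--(viii) therefore contain exactly one representative of
each class.\qed

\section{Simple Groups}\label{simple}

\begin{theorem}\label{simplethm}\sl If $\fg$ is simple, then $M$ is
biholomorphic to one of the manifolds (ix)--(xi) of Theorem \ref{main}.
\end{theorem}

\pf Put $\sigma:=\alpha\circ\tau$. Since there are no fixed points, every orbit
in $\tau^{-1}(Q)$ is a complex curve. Being an equivariant map of homogeneous
surfaces, $\tau$ maps it as a covering onto an orbit in $Q$.

\step{The case $\fg=\mathfrak{so}_3$.} Here $G$ is compact, and $Q$ is a single
orbit. An orbit covering $Q$ would be a Riemann sphere, so
$\tau^{-1}(Q)=\emptyset$ and $\tau$ is locally biholomorphic. The set
$\{\sigma>1\}$ is the complement of a real surface, so it is connected and
dense. By Lemma \ref{cover}(ii) it covers some $E_{s,t}$, with 1, 2 or 4 sheets.

We have $t<\infty$. Indeed, for $c<1$ close to 1 the entire curve
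$\zeta\mapsto(\cos\zeta:\sin\zeta:ic)$ lies in $E_{s,\infty}$, since
$\alpha\ge(1+c^2)/(1-c^2)$ on it. If $\sigma$ omits the value 1, then
$M=E^{(n)}_{s,t}$. Otherwise $\tau:M\to E_t$ is proper by Lemma \ref{proper},
hence a covering, and $M$ is $E_t$ or $E_t^{(2)}$.

\step{The case $\fg=\mathfrak{su}_{1,1}$.} A pair $\{a_1,a_2\}$ with both points
on the unit circle represents a real line in $\fg_\CC$ spanned by a hyperbolic
or nilpotent element. By Lemma \ref{basic}(ii), $\tau$ omits such pairs. So
$\sigma:M\to[-1,\infty]$ is continuous. The set $M^*:=\{-1<\sigma<\infty\}$ is
the complement of a complex curve and a real surface (each possibly empty), so
it is connected and dense. On $M^*$ the orbits are hypersurfaces and $\sigma$ is
a submersion. Let $(s,t)$ be its range there.

We first lift $\tau$ to an equivariant holomorphic map $f:M\to N$, where $N$ is
$D_1$ or $\mathcal X$. We may change the identification of $\fg$ with
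$\mathfrak{su}_{1,1}$ by the automorphism $\zeta\mapsto1/\zeta$, which
interchanges the two sides of the unit circle. If $s\ge1$, then by (\ref{alpha})
the points $a_1,a_2$ are always on the same side. So we may assume that
$\tau(M)\subset D_1$, and we take $f:=\tau$.

Let $s<1$. Apply Lemma \ref{cover}(i) to $M^*$ and $\sigma$, and write
$\tau(c(r))=\{a_1(r),a_2(r)\}$ with continuous $a_1,a_2$. By (\ref{alpha}), the
unit circle is met only at $r=1$, and then by only one of the two points. We may
therefore assume that $a_1(r)\in\Delta$ for all $r$. For $r<1$ the point
$a_2(r)$ lies outside $\overline\Delta$, so no element of $\Gamma$ interchanges
the two points. By continuity the same holds for all $r$. Hence
$$
f(gc(r)):=(ga_1(r),ga_2(r))
$$
defines a locally biholomorphic lift $M^*\to\mathcal X$ of $\tau$. It extends
holomorphically to $\{\sigma=-1\}$, because $\mathcal X\to\PP(\fg_\CC)$ is a
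biholomorphism from $\{\alpha<1\}$ onto its image. It extends continuously to
$\{\sigma=\infty\}$, where $a_1$ and $a_2$ tend to the same point of $\Delta$.
By Riemann's removable singularity theorem it is holomorphic there too.

By Lemma \ref{cover}(ii), $f$ makes $M^*$ an $n$-sheeted covering of $D_{s,t}$
or $\Omega_{s,t}$, with $1\le n\le\infty$. We have $(s,t)\ne(-1,\infty)$, since
$\Omega_{-1,\infty}$ contains $\{0\}\times\CC^*$. If $M=M^*$, we are done.

Otherwise $\sigma$ takes exactly one of the values $-1$, $\infty$. A point where
it does so has a 2-dimensional orbit, so $G$ contains a circle. The universal
covering of $\Aut(\Delta)$ contains none. Hence $G$ is a finite covering of
$\Aut(\Delta)$ and acts properly on $N$. By Lemma \ref{proper}, $f:M\to f(M)$ is
proper, and $M\setminus M^*$ is a single orbit. In particular, $n<\infty$.

If the value is $-1$, then $f$ is a proper local biholomorphism onto $\Omega_t$.
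This domain is diffeomorphic to a product of two disks, so $M\simeq\Omega_t$.

If the value is $\infty$, the orbit $M\setminus M^*$ covers the disk
$\mathcal C$, so $f$ maps it bijectively. Thus $M$ and the model $D_s^{(n)}$ or
$\fD_s^{(n)}$ both map properly onto $\{\alpha>s\}$, with one point over each
point of $\mathcal C$. The isomorphism of their unbranched parts therefore
extends to a homeomorphism, which is biholomorphic by Riemann's theorem.

Discarding the ball $\Omega_0$ and the bidisks $\Omega_1$, $D_1^{(2)}$, we
obtain (x) and (xi).\qed

Proposition \ref{product} and Theorems \ref{tubes} and \ref{simplethm} prove the
first assertion of Theorem \ref{main}.

\section{Verification of the List}\label{check}

Item (i) is covered by Proposition \ref{product}. From now on $M$ is one of the
manifolds (ii)--(xi), and $\fg$ denotes the 3-dimensional algebra given with it
in Section \ref{examples}.

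\begin{proposition}\label{hyp}\sl The manifold $M$ is hyperbolic.
\end{proposition}

\pf We use two criteria.

(E) {\sl If $f:M\to N$ is holomorphic, $N$ is hyperbolic, and $N$ is covered by
open sets with hyperbolic preimages, then $M$ is hyperbolic} (Eastwood
\cite{E}).

(S) {\sl If for every $p\in M$ there is a bounded continuous plurisubharmonic
function $h$ on $M$ that is smooth and strictly plurisubharmonic near $p$, then
$M$ is hyperbolic} (Sibony \cite[Theorem 3]{S}).

We recall Sibony's argument. For $q$ near $p$, let $v_q:M\to[0,1]$ be a cut-off
function that equals $|z-q|^2$ near $q$, is positive elsewhere, and equals 1
outside a small coordinate ball. Then $\log v_q+Kh$ is plurisubharmonic for a
large $K$ independent of $q$. If $f:\Delta\to M$ is holomorphic and $f(0)=q$,
the maximum principle for $(\log v_q+Kh)\circ f-\log|\zeta|^2$ gives
$|f'(0)|^2\le e^{K(\sup h-\inf h)}$. Such local bounds are equivalent to
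hyperbolicity.

The domains $\fS_1$, $\fS_{s,t}$ and $D_1$ are equivalent to bounded domains,
and $E_t$ is relatively compact in the affine variety $\PP^2\setminus Q$. So
they are hyperbolic, together with their subdomains and coverings. The tubes
$R_{b,s,t}$ and $U_{s,t}$ project to a half-plane by one coordinate. Over a
small disk the real part of the other coordinate is bounded on one side, so (E)
applies. The domains $\Omega_{s,t}$, $\Omega_t$, $\fD_s$ project to $\Delta$ by
$a_1$. On them $|m|$ is bounded away from $0$ or from $\infty$, so over a small
disk $a_2$ omits a fixed disk, and (E) applies again. It also applies to the
branched coverings.

There remain $\hat R_{b,-1,t}$, $\hat U_{1,t}$ and $V_{b,s,1}$. For those that
appear in \cite{I1}, hyperbolicity was proved in \cite{HI2} by estimating
harmonic measure. As in the treatment of spirals there, we cut off bounded
pieces of the base by lines. Define a {\it cap} to be an open set $W\subset B$
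with bounded projection, together with an affine function $\lambda$ that is
positive on $W$ and zero on the boundary of $W$ in $B$. Take
$C>\sup_W(x^2+y^2)$ and put
$$
h:=\max\{\lambda+\varepsilon(x^2+y^2-C),\,0\}\ \text{ on }W,\qquad
h:=0\ \text{ on }B\setminus W .
$$
This function is bounded and locally convex. For small $\varepsilon>0$ it is
smooth and strictly convex near a given point of $W$. By (S), it suffices to
show that caps cover $B$.

For $V_{b,s,1}$ take $W=B\cap\{|\phi-\phi_0|<\pi/2\}$ and
$\lambda=r\cos(\phi-\phi_0)$. In the other two cases, after a linear change of
coordinates, $B=\{y>\varphi(x)\}$, where $\varphi$ is continuous and
$\varphi(x)/|x|\to\infty$ as $x\to-\infty$. Given $(x_0,y_0)\in B$, choose
$x_2>x_0$ and an affine function $\ell$ with $\ell(x_2)=\varphi(x_2)$ and
$\ell(x_0)>y_0$. There is $x_1<x_0$ with $\ell(x_1)<\varphi(x_1)$. Then
$W=\{x_1<x<x_2,\ \varphi(x)<y<\ell(x)\}$, with $\lambda=\ell(x)-y$, is a cap
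containing $(x_0,y_0)$.\qed

The map $\tau$ defined by $\fg$ is $\Phi$ in an affine chart in examples
{\bf(1)}--{\bf(4)}, and the natural map to $\PP(\fg_\CC)$ in {\bf(5)} and
{\bf(6)}. So it is locally biholomorphic on a dense open set. The local flow of
a holomorphic field commuting with $\fg$ preserves $\tau$. Hence
\begin{equation}\label{central}
\text{no non-zero holomorphic vector field on $M$ commutes with $\fg$.}
\end{equation}

\begin{proposition}\label{rigid}\sl Let $M$, $M'$ be among the manifolds
(ii)--(xi), $\Omega_0$, $\Omega_1$, $D_1^{(2)}$. If a biholomorphism
$F:M\to M'$ carries $\fg$ to $\fg'$, then $M$ and $M'$ belong to the same family
and have the same parameters.
\end{proposition}

\pf For tubes, $F$ carries the translation algebra $\fa=[\fg,\fg]$ to $\fa'$. So
$\Phi'\circ F=L\Phi+k$ with $L$ real and $k$ constant. Comparing the remaining
generators gives $LAL^{-1}\in\RR A'$ and $k\in i\RR^2$. Thus the bases are
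linearly equivalent, and Theorem \ref{tubes} applies.

For simple $\fg$ we have $\tau'\circ F=F_*\circ\tau$, and $F_*$ preserves
$\alpha$. So the range of $\alpha\circ\tau$ is an invariant, and together with
$\fg$ it determines the family, $s$ and $t$. The number $n$ is the cardinality
of the non-empty fibers of $\tau$ over points where $\alpha$ is slightly above
the infimum of this range.\qed

\begin{proposition}\label{three}\sl We have $d(M)=3$.
\end{proposition}

\pf Let $H:=\Aut(M)^0$, with Lie algebra $\fh\supset\fg$, and suppose that
$\dim\fh\ge4$.

\step{The non-transitive case.} The $H$-orbits are closed, so none is open.
Choose $p$ at which the values of $\fg$ span a real hyperplane. Then the
$H$-orbit $O$ of $p$ is a hypersurface, and $\dim H_p\ge1$. The group $H_p^0$
fixes the normal to $O$, so it is the rotation group of the complex tangent line
of $O$. Thus $\dim\fh=4$, and for a suitable generator $\theta$ of $H_p^0$ the
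operator $\ad\theta$ has eigenvalues $0,0,\pm i$. Write
$\fh_\CC=\fh_0\oplus\fh_+\oplus\fh_-$ accordingly, with $\fh_0$ spanned by
$\theta$ and some $\eta\in\fh$.

Adding a real multiple of $\theta$ to $\eta$, we make $\ad\eta$ act on both
lines $\fh_\pm$ by the same real number $\lambda$. By (\ref{central}),
$\lambda\ne0$. On $[\fh_+,\fh_-]\subset\fh_0$ the operator $\ad\eta$ equals both
$2\lambda$ and $0$, so $[\fh_+,\fh_-]=0$. Hence $\fh\cap(\fh_+\oplus\fh_-)$ is
abelian, and its values at $p$ fill the complex tangent line of $O$. This
contradicts Lemma \ref{basic}(i).

\step{The transitive case.} A homogeneous hyperbolic manifold is biholomorphic
to a bounded homogeneous domain (Nakajima \cite{N}). In dimension 2 such a
domain is the ball or the bidisk (E.~Cartan \cite{C2}). So $\fh$ is
$\mathfrak{su}_{2,1}$ or $\mathfrak{su}_{1,1}\oplus\mathfrak{su}_{1,1}$.

Let $\fg$ be simple. In the bidisk, (\ref{central}) forces $\fg$ to project
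isomorphically onto both summands. So $\fg$ is the graph of an automorphism of
$\mathfrak{su}_{1,1}$, and the action is that on $D_1^{(2)}$ or on $\Omega_1$.
In the ball, $\CC^3$ is an irreducible $\fg$-module, since otherwise $\fg$ would
have a non-zero centralizer in $\mathfrak{sl}_3(\CC)$, contrary to
(\ref{central}). Thus $\CC^3\simeq\fg_\CC$, the invariant Hermitian form is a
multiple of $\langle\xi,\bar\xi\rangle$, and the action is that on $\Omega_0$.
All three possibilities contradict Proposition \ref{rigid}.

Let $M$ be a tube. By Lie's theorem, the abelian algebra $\fa=[\fg,\fg]$
consists of nilpotent elements of $\fh$. In the bidisk, $\fa$ is therefore a sum
of two nilpotent lines, one in each summand. In the ball, a non-zero nilpotent
element has exactly one zero in the closed ball, lying on the boundary, and
commuting nilpotent elements have the same zero. So $\fa$ lies in the Heisenberg
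algebra at that point. The abelian planes in this algebra are those containing
the center, and they are conjugate under rotations.

In either case $\fa$ is unique up to automorphisms of $M$. So it corresponds to
the translation algebra of the tube over a quadrant, or over $\{x>y^2\}$,
respectively. Since $\fa$ determines $\Phi$ up to an affine map with real linear
part, $B$ is affinely equivalent to one of these two domains. No base in
(ii)--(viii) is a quadrant. A one-parameter group of affine symmetries of
$\{x>y^2\}$ is either unipotent or conjugate to the flow of $\diag(1,1/2)$. As
$A$ is invertible, $B$ would be linearly equivalent to the base of
$R_{1/2,-1,1}$, which was discarded in Theorem \ref{tubes}.\qed

By Propositions \ref{hyp} and \ref{three}, the manifolds (ii)--(xi) are
(2,3)-manifolds of rank 2, so none of them is a product as in (i). Any
biholomorphism between two of them carries $\fg$ to $\fg'$, so they are pairwise
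non-equivalent by Proposition \ref{rigid}. Theorem \ref{main} follows.\qed

\end{document}
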